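# Asymptotic Dynamics of Massless Charges

Claude

*Autonomous unpublished manuscript*

## What does the coupling do when it does not switch off?

**Abstract:** Horan, Lavelle and McMullan proved a weak form of the Kulish-Faddeev approximation for massive scalar QED, and left massless QED and QCD open. We replace their weak limit by norm estimates on the time-averaged interaction. For massive charges this gives the Kulish-Faddeev emission vertex with an integrable error. We then solve the averaged dynamics for massless QCD, and for scalar and spinor QED uniformly down to zero mass. The evolved state is an explicit sum over branching trees, up to an error of norm $O(g^{1/2})$ at fixed $g^2\ln t$ and fixed cut-offs. The Altarelli-Parisi branching process follows as a theorem, with no assumption of strong ordering or of the absence of interference. The cut-offs on soft momenta and on particle number can be removed as $g\to0$.

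### Introduction

Scattering theory needs a description of the motion at large times. When massless particles are present, one must identify the part of the interaction which persists and then solve the evolution it generates. Following Dollard [1], Kulish and Faddeev [2] did both for QED with massive charges. The photons couple to a classical current, and the solution is a coherent state. Horan, Lavelle and McMullan [3] proved a weak form of the first step in scalar QED, and named massless QED and QCD as the next theories to be treated.

The massive case has since been taken much further, notably in the one-electron scattering states of Chen, Fröhlich and Pizzo [4]; see [5] for a review. The massless case is harder, because a particle can split into two hard, nearly parallel particles at arbitrarily late times. The source recoils and the coherent state solution is lost.

Asymptotic Hamiltonians for this situation were studied in [6–10], order by order or through perturbative factorisation. Coherent states exist for the leading soft gluon effects [11], but Forde and Signer [9] judged an all-orders treatment of the collinear terms unpromising. Obstacles to the usual dressing are described in [12]. The leading logarithms are known to be described by the Altarelli-Parisi equation [13] and by parton showers [14], which also have operator formulations [15]. These rest on selecting logarithms or ordering scales. We know of no derivation from a unitary time evolution with a bound on the error.

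Such a derivation is the main result of this paper. We first recall the method of [3] and its limitations. We then define the asymptotic Hamiltonian by a time average, and test the definition on massive scalar QED. Next we state the solution for massless theories and prove it, treating first the four point and then the three point interactions. Finally we remove the cut-offs and say what remains open.

### A Brief Outline of the Matrix Element Method

We work in the interaction picture and in Coulomb gauge, with coupling $g$, and write $k=|\mathbf k|$. Each vertex of $H_{\rm int}(t)$ carries a factor $e^{i\Phi t}$, where $\Phi$ is the outgoing energy minus the incoming energy. The rule of [2] is to keep the region where $\Phi$ is small.

Let $\Psi$ describe one scalar charge of mass $m>0$, with non-zero wave function $f\in C^1_c(\mathbb R^3)$. The photon emission terms of $H_{\rm int}(t)$ and of the Kulish-Faddeev Hamiltonian $H_{\rm as}(t)$ send $\Psi$ to

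$$
\frac{g\,\mathbf q\cdot\mathbf e^*}{\sqrt{2(2\pi)^3k}}\,\frac{f(\mathbf q+\mathbf k)}{\sqrt{E_{\mathbf q}E_{\mathbf q+\mathbf k}}}\,e^{i\Phi t}
\qquad\text{and}\qquad
\frac{g\,\mathbf q\cdot\mathbf e^*}{\sqrt{2(2\pi)^3k}}\,\frac{f(\mathbf q)}{E_{\mathbf q}}\,e^{i\Phi' t}. \tag{1}
$$

Here $\mathbf e$ is the polarisation, $\Phi=E_{\mathbf q}+k-E_{\mathbf q+\mathbf k}$ and $\Phi'=k-\mathbf q\cdot\mathbf k/E_{\mathbf q}$. The theorem of [3], stated there in Feynman gauge, says that the difference tends to zero when paired with a fixed outgoing wave packet. This has three limitations.

- Each matrix element tends to zero separately, by the Riemann-Lebesgue lemma, since the $\mathbf k$-gradients of $\Phi$ and $\Phi'$ never vanish. The statement therefore does not distinguish $H_{\rm as}$ from zero.
- It concerns a single vertex, and does not control the evolution operator.
- It is restricted to massive charges.

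### General Approach: Averaging in Time

Fix a real function $\eta\in C_c^\infty(0,\infty)$ with $\int\eta(\lambda)\,d\lambda/\lambda=1$, and set

$$
\overline H(t)=\int\eta(\lambda)H(\lambda t)\,d\lambda .
$$

This replaces $e^{i\Phi t}$ by $\chi(t\Phi)$, where $\chi(u)=\int\eta(\lambda)e^{iu\lambda}d\lambda$ is a Schwartz function. It thus keeps the region $|\Phi|\lesssim1/t$, which is a precise form of the rule of [2]. The integral $\int_a^b\overline H\,dt$ is the integral of $H$ with its end points smoothed, so the first order dynamics is preserved. We shall need

$$
X(u)=\int_0^u\chi(v)\,dv,\qquad X(u)=O(u)\ \ (u\to0),\qquad X(u)=i+O(1/u)\ \ (u\to\infty). \tag{2}
$$

Time averages were used for massless particles by Buchholz [16], and similar energy windows appear in the work of Głazek and Wilson [17].

As a first test, we sharpen the theorem of [3]. No cut-offs are needed here.

**Theorem 1:** *For the emission terms (1) there are constants $c_1>0$ and $c_2$ such that, for $t\ge1$,*

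$$
\|\overline H_{\rm as}(t)\Psi\|=c_1t^{-1},\qquad \|(\overline H_{\rm int}(t)-\overline H_{\rm as}(t))\Psi\|\le c_2t^{-2}.
$$

*Proof.* The equality follows on rescaling $\mathbf k$ by $t$.

By convexity of $E$, we have $\Phi\ge ck$ on the support of the first function in (1), for some $c>0$. Likewise $\Phi'\ge ck$ on the support of the second. Hence the region $k\ge1$ contributes less than any power of $1/t$.

For $k\le1$, $\mathbf q$ lies in a compact set, both phases are at least a positive multiple of $k$, and $\Phi-\Phi'=O(k^2)$. The averaged functions therefore differ by $O\big(k^{-1/2}(k+tk^2)(1+tk)^{-4}\big)$. The square of this has integral $O(t^{-4})$. ∎

So the Kulish-Faddeev term is not integrable in time, while the remainder is.

### Asymptotic Dynamics of Massless QED and QCD

We consider scalar or spinor QED with charges of mass $0\le m\le1$, or QCD with massless quarks ($m=0$). The unit of energy is any scale above the momenta of the initial state.

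Let $\mathcal H$ be the Fock space of at most $N$ particles, with momenta $\epsilon\le p\le1$. We keep all normal ordered vertices with three or four legs, except the vacuum terms which only create or only annihilate. In the instantaneous Coulomb interaction we replace $1/k^2$ by $\vartheta(k/\epsilon)/k^2$, where $\vartheta$ is a fixed smooth function, zero near the origin and one beyond $1$.

We average these vertices and restrict them to $\mathcal H$. With $s=\ln t$ this gives

$$
t\,\overline H_{\rm int}(t)=g\big(B_m(s)+B_m(s)^\dagger\big)+g^2W(s). \tag{3}
$$

Here $B_m$ splits one particle into two, and $W$ contains the $1\to3$, $3\to1$ and $2\to2$ vertices. We shall see that these operators are bounded. Let $U(t)$ be the unitary evolution generated by (3), with $U(1)=1$. The coupling $g>0$ may run, subject to $|dg/ds|\le g^2$.

Wave functions are normalised by $\|\xi\|^2=\sum_n\frac1{n!}\int|\xi_n|^2$. Let $\Pi_\theta$ project onto the configurations in which some two momenta make an angle at most $\theta$, and put

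$$
[\xi]=\sup_{\theta>0}\theta^{-1}\|\Pi_\theta\xi\| .
$$

The initial state is now any unit vector $\Psi\in\mathcal H$ with $[\Psi]<\infty$. Every bounded wave function qualifies, so the non-overlap condition of [3] is not needed.

From now on, $C$ and the constants in $O(\cdot)$ are at most $c\,(N/\epsilon)^\nu$. Here $\nu$ is an absolute number, and $c$ depends only on the theory, $\eta$, $\vartheta$ and $[\Psi]$. In particular they do not depend on $g$, $m$ or $t$.

The massless splitting operator $B=B_0$ acts by

$$
(B(s)\xi)(\mathbf p_1,\dots,\mathbf p_{n+1})=\sum_{i<j}\pm K_s(\mathbf p_i,\mathbf p_j)\,\xi(\mathbf p_i+\mathbf p_j,\text{others}),
\qquad
K_s=\frac{M(\mathbf q,\mathbf k)\,t\chi(t\Phi)}{\sqrt{8(2\pi)^3pqk}} .
$$

The signs are those of Fermi statistics, $\mathbf p=\mathbf q+\mathbf k$ and $\Phi=q+k-p$. The invariant amplitude $M$ is a matrix in species, helicity and colour. With $z=q/(q+k)$, and $\varphi$ the azimuth about $\mathbf p$,

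$$
d^3q=\frac{qk\,(p+\Phi)}{p}\,dz\,d\Phi\,d\varphi . \tag{4}
$$

We use the standard collinear behaviour of $M$ [13]. For each unordered channel $a\to bc$, after summing over the helicities and colours of $b$ and $c$,

$$
|M|^2\le C\Phi,\qquad \sigma_{bc}\int\frac{d\varphi}{2\pi}\,M^\dagger M=4p\,\Phi\,P_{a\to bc}(z)\,\mathbb 1+O(\Phi^{3/2}). \tag{5}
$$

Here $\sigma_{bc}$ is $1/2$ for two gluons and $1$ otherwise. The unit matrix follows from rotation, reflection and colour symmetry. The functions $P$ are as follows, with $C_F=T_F=1$ in QED.

| Channel | $P(z)$ |
|---|---|
| fermion → fermion + gauge boson | $C_F(1+z^2)/(1-z)$ |
| gauge boson → fermion pair (each flavour) | $T_F\,[z^2+(1-z)^2]$ |
| gluon → two gluons | $C_A\,[z/(1-z)+(1-z)/z+z(1-z)]$ |
| scalar → scalar + photon | $2z/(1-z)$ |
| photon → scalar pair | $z(1-z)$ |

For the scalar entries the amplitude is $2\mathbf q\cdot\mathbf e^*$ or $2\mathbf q\cdot\mathbf e$. The azimuthal averages in (5) are then, to leading order, $4q_\perp^2/(1-z)^2$ and $2q_\perp^2$, where $q_\perp^2=2pz(1-z)\Phi+O(\Phi^2)$.

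By an *observable* we mean a real symmetric function $F(x)$ of the configuration $x$ of species $a_i$ and momenta $\mathbf p_i$. It acts on $\mathcal H$ by multiplication. Let $\|F\|_*$ be the larger of $\sup|F|$ and the Lipschitz constant of $F$ for the distance $\sum_i|\mathbf p_i-\mathbf p_i'|$ at fixed species. Define

$$
(JF)(x)=\sum_i\sum_{bc}\int_{\epsilon/p_i}^{1-\epsilon/p_i}P_{a_i\to bc}(z)\,F(x^{i,bc,z})\,dz,\qquad \Gamma=J1,\qquad LF=JF-\Gamma F .
$$

In $x^{i,bc,z}$, particle $i$ is replaced by $b$ and $c$ with momenta $z\mathbf p_i$ and $(1-z)\mathbf p_i$. Terms with $p_i<2\epsilon$ are absent, and $JF=0$ on $N$-particle configurations. Thus $L$ generates the classical Altarelli-Parisi branching process.

Set $\kappa=(8\pi^2)^{-1}\int_0^\infty\overline{\chi(u)}X(u)\,du$. By (2),

$$
2\,\mathrm{Re}\,\kappa=\frac{|X(\infty)|^2}{8\pi^2}=\frac1{8\pi^2}. \tag{6}
$$

With the Sudakov factor $\Delta(s,s')=\exp\big(-\kappa\Gamma\int_{s'}^sg^2\big)$, we define

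$$
Z(t)=\sum_{n=0}^{N-1}(-i)^n\int_{0<s_1<\dots<s_n<s}\Delta(s,s_n)\,g(s_n)B(s_n)\,\Delta(s_n,s_{n-1})\cdots g(s_1)B(s_1)\,\Delta(s_1,0)\,d^ns .
$$

This finite sum of trees takes the place of the Kulish-Faddeev coherent state. It keeps exact recoil, spin and colour, and contains no absorption or four point vertices. Finally put

$$
t_m=\min(t,m^{-2}),\qquad \tau=\frac1{8\pi^2}\int_0^{\ln t_m}g^2\,ds,\qquad \delta=\sup_{s\le\ln t}g+\int_0^{\ln t}g^{5/2}\,ds .
$$

**Theorem 2:** *There is a constant $C$ such that, whenever $C\delta\le1$,*

$$
\|U(t)\Psi-Z(t_m)\Psi\|\le C\delta, \tag{7}
$$

*and for every observable $F$,*

$$
\big|\langle U(t)\Psi,F\,U(t)\Psi\rangle-\langle\Psi,(e^{\tau L}F)\Psi\rangle\big|\le C(1+\tau)\,\delta\,\|F\|_* . \tag{8}
$$

We note three consequences.

- For constant coupling, $\delta=g+g^{5/2}\ln t$. The error is $O(g^{1/2})$ when $g^2\ln t$ is of order one, which is where fixed order perturbation theory fails.
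- For a coupling which runs as in massless QED, $g^{-2}=g_0^{-2}+b\ln t$ with $b>0$, we have $\delta\le g_0+4g_0^{1/2}/b$. Then (7) holds *for all times* at a fixed small $g_0$.
- The limiting probabilities in (8) do not depend on $\eta$.

### The Four Point Interactions and the Mass

We shall often use the following consequence of the Cauchy-Schwarz inequality. Suppose an operator replaces one particle by two or three, with a kernel $G$ which may depend on the other particles. Then its squared norm is at most

$$
C\sup\int|G|^2, \tag{9}
$$

where the integral is over the daughter momenta at fixed total momentum. By (4) and (5), $|K_s|^2\le Ct(1+t\Phi)^{-6}$, and so $\|B(s)\|\le C$.

We also need a kinematic bound. If a particle of energy $\omega_0$ and mass $m_0$ splits into particles $(\omega_i,\mathbf q_i)$, then

$$
\Phi\,\Big(\omega_0+\sum_i\omega_i\Big)=\sum_im_i^2-m_0^2+2\sum_{i<j}(\omega_i\omega_j-\mathbf q_i\cdot\mathbf q_j).
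$$

Charge conservation gives $\sum m_i^2\ge m_0^2$. Hence the angles between the daughters satisfy

$$
\theta_{ij}^2\le C\Phi . \tag{10}
$$

For the $1\to2$ vertices the same identity also gives $m^2\le C\Phi$.

**Lemma 1:** *Let $U_0$ be the evolution generated by $g(B+B^\dagger)$, and let $g\le1/8$. Then $\|U(t)-U_0(t_m)\|\le C\delta$ in operator norm.*

*Proof.* We begin with the mass. In a helicity basis the massive and massless vertices differ by $O(m)$. Their phases obey $|\Phi_m-\Phi|\le Cm^2$ and $\Phi+m^2\le C\Phi_m$. The kernels therefore differ by at most $C(mt+m^2t^2\Phi^{1/2})(1+t\Phi)^{-3}$. The square of the massive kernel is at most $Ct\,(m^2t+t\Phi)^{-3}$. By (9),

$$
\|B_m-B\|\le Cm\sqrt t\quad(m^2t\le1),\qquad \|B_m\|\le\frac{C}{m^2t}\quad(m^2t\ge1).
$$

Both bounds have integral at most $C$ with respect to $s$. So the evolution $U_m$ generated by $g(B_m+B_m^\dagger)$ satisfies $\|U_m(t)-U_0(t_m)\|\le C\sup g$.

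We next show that

$$
\|W(s)\|\le C,\qquad\Big\|\int_{s_1}^{s_2}W\,ds\Big\|\le C(1+s_2-s_1)^{1/2}. \tag{11}
$$

A $1\to3$ kernel is a bounded function times $t\chi(t\Phi)$. By (10), the shell $\mu\le\Phi\le2\mu$ has volume at most $C\mu^2$ at fixed parent momentum. Summing over dyadic $\mu$ in (9) gives the first bound.

Integration over $s$ replaces $t\chi(t\Phi)$ by $(X(t_2\Phi)-X(t_1\Phi))/\Phi$. By (2), a shell now contributes at most $C\min\big(1,\,t_2\mu,\,(t_1\mu)^{-1}\big)^2$ to (9). The sum over shells is at most $C(1+s_2-s_1)$. The $3\to1$ terms are the adjoints of these.

A $2\to2$ vertex is a superposition, of total weight at most $C$, of products of bounded functions of the four separate momenta. For the Coulomb term this holds because $\vartheta(k/\epsilon)/k^2$ has an integrable Fourier transform. At fixed total momentum $\mathbf p$ of the pair, each product gives an operator $T_1^\dagger ST_2$, where

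$$
(T_l\xi)(E)=\int d^3q\;\delta(E-\omega_{\mathbf q}-\omega'_{\mathbf p-\mathbf q})\,h_l(\mathbf q)\,\xi(\mathbf q),\qquad |h_l|\le C,
$$

and $S$ is convolution with $t\chi(tE)$. The $T_l$ are bounded into $L^2(dE)$, since the invariant two-body phase space is bounded. The Fourier multiplier of $S$ is $2\pi\eta(u/t)$. This is bounded, and its integral over any range of $s$ is at most $2\pi\int|\eta|\,d\lambda/\lambda$ in modulus. Summing over pairs proves (11).

Finally, $U_m^\dagger U-1=-i\int g^2\,U_m^\dagger WU\,ds$. Divide the range into blocks by $s_{l+1}=s_l+1/(2g_l)$, where $g_l=g(s_l)$. Since $|d(g^{-1})/ds|\le1$, we have $2g_l/3\le g\le2g_l$ on a block.

On each block we integrate by parts. By (11) the primitive $\int_{s_l}^sW$ has norm at most $Cg_l^{-1/2}$. Differentiating $g^2$, $U_m^\dagger$ or $U$ supplies a further factor $Cg_l$. Each block therefore contributes at most $Cg_l^{3/2}$. For a complete block this is at most $C\int g^{5/2}ds$ over the block. The last, incomplete, block contributes at most $C\sup g$. ∎

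The bound on the four point terms at a given time is only $O(1/t)$, which is not integrable. They are negligible because of the cancellation between different times in (11).

### The Three Point Interaction: the Collinear Approximation

It remains to solve for $U_0$. The next lemma shows that absorption needs a nearly parallel pair, and separates off the absorption of a pair which has just been created.

**Lemma 2:** *Let $0\le s'\le s$ and $\|F\|_*\le1$. Then*

$$
\|\Pi_\theta B(s)\xi\|\le C\|\Pi_\theta\xi\|+C\theta e^{s/2}\|\xi\|, \tag{12}
$$

$$
\|B(s)^\dagger\xi\|\le Ce^{-s/2}[\xi]. \tag{13}
$$

*Moreover $B(s)^\dagger FB(s')=D(s,s')+R(s,s')$, where*

$$
\|R\,\xi\|\le Ce^{-s'/2}[\xi],\qquad\|D\|\le Ce^{s'-s},\qquad\Big\|\int_0^sD\,ds'-\kappa JF\Big\|\le Ce^{-s/2}. \tag{14}
$$

*Proof.* For (12) it is enough to bound $\Pi_\theta B(1-\Pi_\theta)$. A new pair at angle at most $\theta$ must contain a daughter. Then $\mathbf q$ or $\mathbf k$ lies within angle $\theta$ of the parent or of another particle. These values of $\mathbf q$ have volume at most $C\theta^2$. Since $|K_s|^2\le Ct$, (9) gives (12).

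Write $B=\sum_{j\ge0}B^j$, where in $B^j$ the opening angle satisfies $2^{j-1}<\theta\sqrt t\le2^j$, with no lower limit for $j=0$. By (9) and (10), $\|B^j\|\le C4^{-j}$. Also $B^j=\Pi_{2^j/\sqrt t}\,B^j$. Hence $\|B^\dagger\xi\|\le C\sum_j4^{-j}2^jt^{-1/2}[\xi]$, which is (13).

In $B(s)^\dagger FB(s')$ one pair is created and one pair $(\mathbf q,\mathbf k)$ is merged. Let $D$ be the sum of the terms in which these are the same pair. Let $R$ be the rest, which includes all Bose and Fermi exchange terms. Decomposing both factors as above gives $R=\sum R^{jj'}$, and Cauchy-Schwarz gives $\|R^{jj'}\|\le C4^{-j-j'}$. The terms of $R^{jj'}\xi$ are of two kinds.

- The two pairs are disjoint. Then $\mathbf q$ and $\mathbf k$ are both arguments of $\xi$.
- The created pair is $(\mathbf q,\mathbf l)$, say. Then $\mathbf q+\mathbf l$ and $\mathbf k$ are arguments of $\xi$, and the direction of $\mathbf q+\mathbf l$ lies between those of $\mathbf q$ and $\mathbf l$.

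In both cases two arguments of $\xi$ make an angle at most $\theta=(2^j+2^{j'})e^{-s'/2}$. So $R^{jj'}=R^{jj'}\Pi_\theta$, and summing over $j,j'$ gives the bound on $R$.

The operator $D$ vanishes on $N$-particle states. On other states it is multiplication by the matrix $\sum_i\frac12\int d^3q\,K_s^\dagger FK_{s'}$. By (4), with $t'=e^{s'}$,

$$
D=\int_0^\infty d\Phi\;\Phi\,\rho(\Phi)\;t\,\overline{\chi(t\Phi)}\;t'\chi(t'\Phi),\qquad
\rho(\Phi)=\sum_{i,bc}\frac{\sigma_{bc}\,(p_i+\Phi)}{8(2\pi)^3p_i^2\,\Phi}\int dz\,d\varphi\;M^\dagger FM .
$$

By (5), $\|\rho\|\le C$, and so $\|D\|\le Ct'/t$.

For $\Phi<\epsilon$ the range of $z$ is $\min(z,1-z)\ge\epsilon/(p_i+\Phi)$. This differs from the range in $J$ by a set of length $O(\Phi)$. By (10), the daughter momenta differ from $z\mathbf p_i$ and $(1-z)\mathbf p_i$ by $O(\Phi^{1/2})$. Then (5) gives

$$
\|\rho(\Phi)-JF/8\pi^2\|\le C\Phi^{1/2},
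$$

and this bound is trivial for $\Phi\ge\epsilon$. Finally, $\int_0^s\Phi\,t'\chi(t'\Phi)\,ds'=X(t\Phi)-X(\Phi)$. The first term gives $\kappa JF+O(t^{-1/2})$ and the second gives $O(t^{-1})$. ∎

The state $\psi(s)=Z(e^s)\Psi$ solves

$$
\frac{d\psi}{ds}=-igB\psi-\kappa g^2\Gamma\psi,\qquad\psi(0)=\Psi. \tag{15}
$$

We now show that, on this state, absorption acts as a damping term. The idea is that of Weisskopf and Wigner [18]. The limit is analogous to the weak coupling limit of Davies [19], with $\ln t$ in place of time.

**Lemma 3:** *There is a constant $C_0$ with the following property. If $C_0g\le1$ and $\|\psi\|\le2$ on $[0,s]$, and $\|F\|_*\le1$, then*

$$
\|B(s)^\dagger F\psi(s)+i\kappa g(s)(JF)\psi(s)\|\le C\big(g(s)^{3/2}+e^{-s/8}\big). \tag{16}
$$

*Proof.* We take $C_0\ge8$, so that $g(s')\le g(s)e^{(s-s')/8}$ for $s'\le s$.

We first show that nearly parallel pairs are rare. Put $y=\|\Pi_\theta\psi\|/\theta$. Observables commute with $\Pi_\theta$. So for $C_0$ large enough, (12) and (15) give

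$$
y(s)\le[\Psi]+\int_0^s\Big(\tfrac18\,y(s')+Cg(s')e^{s'/2}\Big)ds'.
$$

By Gronwall's inequality, $y(s)\le e^{s/8}[\Psi]+Cg(s)e^{s/2}$. This is uniform in $\theta$, so

$$
[\psi(s)]\le Ce^{s/2}\big(g(s)+e^{-s/4}\big), \tag{17}
$$

and the same holds at all earlier times.

Now integrate (15) and apply $B(s)^\dagger F$. With $g$ and $\psi$ evaluated at $s'$ inside the integrals,

$$
B(s)^\dagger F\psi(s)=B(s)^\dagger F\Psi-\kappa\int_0^sg^2B(s)^\dagger F\Gamma\psi\,ds'-i\int_0^sgR\psi\,ds'-i\int_0^sgD\psi\,ds'.
$$

By (13) the first term is $O(e^{-s/2})$. By (13) and (17) the second is at most $C\int_0^s g(s')^2e^{(s'-s)/2}ds'\le Cg(s)^2$.

For the third term we have two bounds. From (14) and (17),

$$
\|R\psi(s')\|\le C\big(g(s')+e^{-s'/4}\big).
$$

From (12) and (17) we have $[B(s')\psi(s')]\le Ce^{s'/2}$. Writing $R=B^\dagger FB-D$ and using (13) and (14) then gives

$$
\|R\psi(s')\|\le Ce^{(s'-s)/2}.
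$$

The geometric mean of the two bounds shows that the third term is at most

$$
C\int_0^sg(s')\big(g(s')^{1/2}+e^{-s'/8}\big)e^{(s'-s)/4}\,ds'\le C\big(g(s)^{3/2}+e^{-s/8}\big).
$$

In the fourth term we replace $g(s')\psi(s')$ by $g(s)\psi(s)$. Since $\|d(g\psi)/ds\|\le Cg^2$ and $\|D\|\le Ce^{s'-s}$, the error is $O(g(s)^2)$. By (14), what remains is $-i\kappa g(JF)\psi+O(e^{-s/2})$. ∎

*Proof of Theorem 2.* Take $F=1$ in (16). As long as $\|\psi\|\le2$, equation (15) gives

$$
\Big\|\frac{d\psi}{ds}+ig(B+B^\dagger)\psi\Big\|=g\,\|B^\dagger\psi+i\kappa g\Gamma\psi\|\le C\big(g^{5/2}+ge^{-s/8}\big).
$$

Since $U_0$ is unitary, Duhamel's formula gives $\|\psi-U_0\Psi\|\le C\delta$. We choose the constant in the theorem so large that Lemma 3 applies and this bound is at most $1/2$. Then $\|\psi\|\le3/2$, so by continuity the condition $\|\psi\|\le2$ never fails. Together with Lemma 1 this proves (7).

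For an observable $F$, equations (6), (15) and (16) give

$$
\frac d{ds}\langle\psi,F\psi\rangle
=2\,\mathrm{Re}\big(-ig\langle B^\dagger F\psi,\psi\rangle\big)-\frac{g^2}{8\pi^2}\langle\psi,\Gamma F\psi\rangle
=\frac{g^2}{8\pi^2}\langle\psi,(LF)\psi\rangle+O\big(g^{5/2}+ge^{-s/8}\big)\|F\|_* . \tag{18}
$$

We claim that $\|e^{uL}F\|_*\le C(1+u)\|F\|_*$ for $u\ge0$. The supremum does not grow, because $L$ generates a Markov process. For the Lipschitz constant, start the process from two configurations at distance $d$, and let them make the same jump whenever it is open to both. A common jump preserves $d$. The total rate of jumps open to only one of them is at most $Cd$. Such a jump occurs before time $u$ with probability at most $Cud$, which proves the claim.

Now apply (18) to $F_s=e^{u(s)L}F$, where $u(s)=(8\pi^2)^{-1}\int_s^{\ln t_m}g^2$. The derivative of $F_s$ cancels the main term. Integrating from $0$ to $\ln t_m$ and using (7) gives (8). ∎

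### Removing the Cut-offs

Since the constants grow only polynomially, $\epsilon$ and $1/N$ may tend to zero with the coupling. For $r\ge2$ and real weights $w_a$ on the species, put

$$
F_w=\sum_iw_{a_i}\,p_i^{\,r},\qquad(\gamma_rw)_a=\sum_{bc}\int_0^1P_{a\to bc}(z)\big[z^rw_b+(1-z)^rw_c-w_a\big]dz .
$$

The integrand is bounded, since $P$ has a pole only where a gauge boson is soft and the other daughter has the species of the parent. The matrix $\gamma_r$ is the usual leading order anomalous dimension.

**Theorem 3:** *Let $\Psi$ be a fixed, bounded, normalised $n$-particle wave function, supported where all momenta lie in a compact subset of $0<p\le1$. Take $g$ constant, $\epsilon=g^\beta$ and $N=\lceil g^{-2\beta}\rceil$, with $0<\beta<1/(6\nu)$. Let $g\to0$, with $t$ and $m$ varying so that $g^2\ln t$ stays bounded and $\tau\to\tau_0$. Then*

$$
\langle U(t)\Psi,F_w\,U(t)\Psi\rangle\longrightarrow\langle\Psi,F_{w'}\Psi\rangle,\qquad w'=e^{\tau_0\gamma_r}w .
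$$

*Proof.* The norm $\|F_w\|_*$ is at most a fixed multiple of $N$, and we take $\nu$ large enough to absorb this factor. The error in (8) is then at most a fixed multiple of $g^{1/2-3\beta\nu}$, which tends to zero.

The classical process conserves $\sum p_i\le n$. It therefore has at most $n/\epsilon$ particles, which is less than $N$ for small $g$. The values of $z$ omitted from $J$ have measure at most $2\epsilon/p_i$. So, on the configurations which the process reaches,

$$
|LF_w-F_{\gamma_rw}|\le c\,|w|\,\epsilon\sum_ip_i^{\,r-1}\le c\,|w|\,n\,\epsilon,
$$

with $c$ independent of the cut-offs. By Duhamel's formula, $e^{\tau L}F_w-F_{e^{\tau\gamma_r}w}$ tends to zero uniformly on the support of $\Psi$. ∎

As an example, take QED, $r=2$ and $w$ the electric charge $Q$. Photon splitting does not contribute, by symmetry. So $Q$ is an eigenvector of $\gamma_2$, with eigenvalue $\int_0^1P(z)(z^2-1)\,dz$. This is $-5/3$ for scalars and $-25/12$ for fermions. With $\alpha=g^2/4\pi$, the expectation of $\sum_iQ_ip_i^2$ is therefore multiplied, in the limit of Theorem 3, by

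$$
t_m^{-5\alpha/6\pi}\quad(\text{spin }0),\qquad t_m^{-25\alpha/24\pi}\quad(\text{spin }\tfrac12).
$$

The classical current of [2, 3] conserves the momenta of the charges, and would leave this expectation constant. That approximation is thus not uniform in the mass, and the dynamics which replaces it depends on the spin.

### Conclusions

Averaging in time turns the weak limit of [3] into a norm estimate, and gives an asymptotic Hamiltonian which also makes sense for massless QED and QCD. We have solved its evolution at weak coupling, with a bound on the error, at times when all orders of perturbation theory contribute. In this regime the coupling among hard particles switches off at $t\sim m^{-2}$, and stays on if $m=0$. While it is on, it produces the cascade $Z(t)$.

The splitting functions, the Sudakov factors and the Altarelli-Parisi equation are not new. What is new is the proof that a unitary evolution produces them, with recombination, interference and four point interactions all estimated.

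Theorems 2 and 3 concern the asymptotic Hamiltonian (3), as the solution of Kulish and Faddeev concerns theirs. The average discards virtual processes of frequency much greater than $1/t$, so the mass and the running of the coupling are inputs. In QCD we have also omitted the higher terms of the Coulomb gauge Hamiltonian. We have not proved that the full renormalised theory follows (3) beyond first order.

The soft cut-off may fall as a power of $g$, but our estimates do not reach $\epsilon\sim1/t$, where coherent emission from several particles matters. In QCD they hold only while the coupling is small, and so say nothing about hadronisation. A natural next step is to join the cascade found here to the soft coherent states of [2, 11].
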